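\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.5cm,top=3cm,bottom=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sg}{\mathcal{S}_{g,\varphi}}
\newcommand{\Pg}{\Pi_{g,\varphi}}
\newcommand{\avr}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Norms of paraproducts on Hardy spaces]{A Short Proof of the Norm Equivalences for Paraproducts on Hardy Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<p,q,r<\infty$ and $\frac1q=\frac1p+\frac1r$. We give a short proof of Shaabani's theorem that the $H^p\to\dot H^q$ norm of a paraproduct is comparable to the $\dot H^r$ norm of its symbol, in both the dyadic and the Fourier setting. The test function is written down directly from the partial square functions of the symbol, and no sparse domination is needed. The $BMO$ and Lipschitz cases follow from the case $r=2$ by localization. In the Fourier setting the known theorem concerns the square function of the terms of the paraproduct; we also obtain it for their sum.
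\end{abstract}

\maketitle

\section{Introduction}

Given Littlewood--Paley operators $\Delta_j$ and an approximate identity $\varphi_t$, the paraproduct with symbol $g$ is the operator
\[
\Pg(f)=\sum_{j\in\Z}(\varphi_{2^{-j}}*f)\,\Delta_jg
\]
(all definitions are collected in Section 2). Its dyadic model $\pi_g$ is built in the same way from averages and Haar coefficients. Such operators go back to Bony \cite{Bony} and have a central place in the $T(1)$ theorem \cite{DJ}. Classical estimates bound their norm from $H^p$ to $\dot H^s$ by a Hardy norm of $g$ if $s<p$, by its $BMO$ norm if $s=p$, and by a Lipschitz norm if $s>p$. Shaabani \cite{S1} proved the reverse estimates, in the Fourier case for the square function $\Sg$ of the terms of $\Pg$. Our aim is a simpler proof of these results for all exponents. They are stated below as Theorems \ref{dyadic}, \ref{general} and \ref{fourier}.

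We first recall the earlier work. For $\pi_g$ on Lebesgue spaces, the case $1<p=s<\infty$ is in \cite{Blasco}. The case $1<s<p<\infty$ is due to H\"anninen, Lorist and Sinko \cite{HLS}, who use duality in the manner of Hyt\"onen \cite{Hyt}. Holomorphic analogues were found by Aleman and Cima \cite{AC} and by Pau \cite{Pau}. For $s<p$, the proof in \cite{S1} dominates the square function of $g$ by a sparse sum, using \cite{LLO}, and attaches a test function to each cube of the sparse family. In the Fourier case it also needs specially constructed atoms, a lemma giving a priori finiteness, two randomizations and the absorption of an error term. The case $s=p$ has its own proof, with three further error terms. The bi-parameter sequel \cite{S2} keeps the sparse strategy, with open sets in place of cubes; see also \cite{S3}.

We start instead from a pointwise relation. Put $G_j^2=\sum_{k\le j}|\Delta_kg|^2$ and $\beta=r/p$. A telescoping sum gives
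\[
S(g)^{r/q}\simeq\Big(\sum_jG_j^{2\beta}\,|\Delta_jg|^2\Big)^{1/2}.
\]
So we want a function whose averages at scale $2^{-j}$ have size at least $G_j^\beta$, and whose $H^p$ norm is controlled by $\|S(g)^\beta\|_p$. When $p\le1$ it cannot be positive, and we make its averages grow by orthogonality instead. In the dyadic case each increment is perpendicular, in the complex plane, to the current value. In the Fourier case the increments are modulated positive functions with random signs. The argument does not distinguish $p\le1$ from $p>1$ and has no error terms. A cutoff on the symbol makes all norms finite, and it also reduces the cases $s\ge p$ to the case $r=2$. The one standard tool that we use and \cite{S1} does not is Peetre's maximal inequality. The last subsection, which is not needed for the theorems of \cite{S1}, replaces $\Sg$ by $\Pg$ itself.

Several ingredients are borrowed. Weighting by powers of the partial square function is a device from martingale theory, see Garsia \cite{Garsia} and Chao and Long \cite{CL}, and is related to the tent space factorization of Cohn and Verbitsky \cite{CV}. Perpendicular increments are familiar from the complex Riesz products of Salem and Zygmund \cite{SZ}. Testing embeddings with random signs is Luecking's method \cite{Lu}. From \cite{S1} we keep the exponent $r/p$, the passage to parent cubes, the use of frequencies at which $\hat\varphi=1$, and the final weak$^*$ limit in the $BMO$ case.

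\section{Preliminaries}

\subsection{Notation}
Scalars are complex, function spaces are over $\rn$, and $\|\cdot\|_p$ is the $L^p$ quasi-norm. Implicit constants depend only on $n$, the exponents and the auxiliary Schwartz functions. A cube $Q$ is half-open with sides parallel to the axes, and has center $x_Q$ and side length $l(Q)$. The set of dyadic cubes is $\D$, and $\hat Q$ is the parent of $Q\in\D$. We write
\[
\avr fQ=\frac1{|Q|}\int_Qf,\qquad \osc_p(f,Q)=\avr{|f-\avr fQ|^p}{Q}^{1/p},\qquad \phi_t(x)=t^{-n}\phi(x/t).
\]
The \emph{spectrum} of a tempered distribution is the support of its Fourier transform. Throughout,
\[
0<p,q,r<\infty,\quad \frac1q=\frac1p+\frac1r,\qquad\qquad 0\le\alpha p<n,\quad \frac1{p^*}=\frac1p-\frac\alpha n .
\]

\subsection{Two Elementary Inequalities}
The first is a discrete chain rule.

\begin{lemma}\label{chain}
Let $\gamma>0$ and $a_1,\dots,a_m>0$, and put $\sigma_k=a_1+\dots+a_k$. Then
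\[
\min(1,\gamma)\sum_{k=1}^ma_k\sigma_k^{\gamma-1}\le\sigma_m^\gamma\le\max(1,\gamma)\sum_{k=1}^ma_k\sigma_k^{\gamma-1}.
\]
\end{lemma}

\begin{proof}
For $0\le t\le1$ we have $\min(1,\gamma)(1-t)\le1-t^\gamma\le\max(1,\gamma)(1-t)$. Take $t=\sigma_{k-1}/\sigma_k$, where $\sigma_0=0$, multiply by $\sigma_k^\gamma$, and sum over $k$.
\end{proof}

The second is Khintchine's inequality. For finitely many $z_k\in\ell^2$ and independent random signs $\epsilon_k$,
\begin{equation}\label{khintchine}
\mathbb E\Big\|\sum_k\epsilon_kz_k\Big\|_{\ell^2}^s\simeq\Big(\sum_k\|z_k\|_{\ell^2}^2\Big)^{s/2},\qquad0<s<\infty .
\end{equation}

\subsection{Dyadic Hardy Spaces and Paraproducts}
Let $h_Q^i$, $1\le i<2^n$, be the $L^2$-normalized Haar functions of $Q\in\D$. A \emph{dyadic distribution} $g$ is a formal Haar series with arbitrary coefficients $\langle g,h_Q^i\rangle$. For locally integrable $f$, the dyadic paraproduct is the dyadic distribution
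\[
\pi_g(f)=\sum_{Q\in\D}\sum_i\avr fQ\langle g,h_Q^i\rangle h_Q^i .
\]
With $g_Q=|Q|^{-1}\sum_i|\langle g,h_Q^i\rangle|^2$, the square functions of $g$ and $\pi_g(f)$ are given by
\[
S_d(g)^2=\sum_{Q\in\D}g_Q\chi_Q,\qquad S_d(\pi_gf)^2=\sum_{Q\in\D}|\avr fQ|^2g_Q\chi_Q .
\]
Let $M_df=\sup_{Q\in\D}|\avr fQ|\chi_Q$, and set
\[
\|f\|_{H^p_d}=\|M_df\|_p,\qquad\|g\|_{\dot H^p_d}=\|S_d(g)\|_p,\qquad\|g\|_{\dot\Lambda_d^\alpha}=\sup_{R\in\D}l(R)^{-\alpha}\osc_1(g,R).
\]
The space $H^p_d$ is the completion of the locally integrable functions of finite norm, and $\dot\Lambda^0_d=BMO_d$. The John--Nirenberg inequality allows us to replace $\osc_1$ by $\osc_2$, so by Parseval's identity
\begin{equation}\label{JN}
\|g\|_{\dot\Lambda_d^\alpha}\simeq\sup_{R\in\D}|R|^{-\frac12-\frac\alpha n}\Big(\sum_{Q\subseteq R}g_Q|Q|\Big)^{1/2}.
\end{equation}
Any dyadic distribution for which the right side is finite comes from a function. Indeed, its series over $Q\subseteq R$ converges in $L^2(R)$, and the sums for two nested cubes differ by a constant on the smaller one. After adjusting constants they can be glued on each orthant.

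The upper bounds are well known. We include their proofs for completeness.

\begin{theorem*}[A]
We have $\|\pi_g\|_{H^p_d\to\dot H^q_d}\le\|g\|_{\dot H^r_d}$ and $\|\pi_g\|_{H^p_d\to\dot H^{p^*}_d}\lesssim\|g\|_{\dot\Lambda_d^\alpha}$.
\end{theorem*}

\begin{proof}
The first bound follows from $S_d(\pi_gf)\le M_df\cdot S_d(g)$. For the second, let $\|g\|_{\dot\Lambda^\alpha_d}=\|f\|_{H^p_d}=1$. Then $g_Q^{1/2}\lesssim l(Q)^\alpha$ and $|\avr fQ|\le\inf_QM_df\le|Q|^{-1/p}$. If $\alpha>0$, it suffices to note that
\[
S_d(\pi_gf)\lesssim\sum_{j\in\Z}2^{-j\alpha}\min(M_df,2^{jn/p})\lesssim(M_df)^{p/p^*}.
\]
If $\alpha=0$, Carleson's embedding theorem gives $\sum_Qc_Qg_Q|Q|\lesssim\int\sup_Qc_Q\chi_Q$ for all $c_Q\ge0$. For $p\le2$, take $c_Q=|\avr fQ|^p$ and apply H\"older's inequality to
\[
S_d(\pi_gf)^2\le(M_df)^{2-p}\sum_Q|\avr fQ|^pg_Q\chi_Q .
\]
For $p>2$ and $v\ge0$, take $c_Q=|\avr fQ|^2\avr vQ$ to get $\int S_d(\pi_gf)^2v\lesssim\int(M_df)^2M_dv\lesssim\|v\|_{(p/2)'}$.
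\end{proof}

\subsection{Littlewood--Paley Operators}
Fix Schwartz functions $\psi,\varphi$ and numbers $0<c<a'<a<b$ such that
\begin{gather}
\operatorname{supp}\hat\psi\subseteq\{a\le|\xi|\le b\},\qquad\sum_{j\in\Z}\hat\psi(2^{-j}\xi)=1\quad(\xi\ne0),\label{psi}\\
\operatorname{supp}\hat\varphi\subseteq\{|\xi|\le a'\},\qquad\hat\varphi(\xi)=1\quad(|\xi|\le c).\label{phi}
\end{gather}
Put
\[
\Delta_jf=\psi_{2^{-j}}*f,\qquad P_jf=\varphi_{2^{-j}}*f,\qquad S(f)=S_\psi(f)=\Big(\sum_j|\Delta_jf|^2\Big)^{1/2}.
\]
A distribution $u$ with spectrum in $\{|\xi|\le t\}$ is a smooth function whose derivatives grow at most polynomially. It satisfies Bernstein's inequalities $\|u\|_\infty\lesssim t^{n/2}\|u\|_2$ and $\|\nabla u\|_\infty\lesssim t\|u\|_\infty$. We also need Peetre's maximal function
\[
\M_ju(x)=\sup_{y\in\rn}\frac{|u(y)|}{(1+2^j|x-y|)^N}.
\]

\begin{theorem}[Peetre \cite{Peetre}; see {\cite[Theorem 1.6.2]{Triebel}}]\label{peetre}
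Let $0<r<\infty$, $N>n/\min(r,2)$ and $C>0$. If countably many functions $u_i$ have spectra in $\{|\xi|\le C2^{j_i}\}$, then
\[
\Big\|\Big(\sum_i(\M_{j_i}u_i)^2\Big)^{1/2}\Big\|_r\lesssim\Big\|\Big(\sum_i|u_i|^2\Big)^{1/2}\Big\|_r,
\]
with a constant depending only on $n,r,N,C$.
\end{theorem}

\subsection{Real Hardy Spaces}
We use the following textbook facts \cite{Grafakos,Stein,Triebel}. The Hardy norm is $\|f\|_{H^p}=\|\sup_{t>0}|\varphi_t*f|\|_p$. It is comparable to $\|M^*f\|_p$, where $M^*f(x)=\sup_{|x-y|\le t}|\varphi_t*f(y)|$, and to $\|f\|_p$ when $p>1$. The dual of $H^1$ is $BMO$, normed by $\sup_Q\osc_1(g,Q)$ over all cubes. As in \cite{S1}, $\dot H^p$, $\dot{BMO}$ and $\ddot\Lambda^\alpha$ denote $H^p$, $BMO$ and the homogeneous Lipschitz space of order $\alpha>0$, taken modulo polynomials with the quotient norms. For every $\psi$ as in \eqref{psi} and every tempered distribution $g$,
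\begin{equation}\label{LP}
\|g\|_{\dot H^p}\simeq\|S_\psi(g)\|_p,\qquad\|g\|_{\ddot\Lambda^\alpha}\simeq\sup_j2^{j\alpha}\|\Delta_jg\|_\infty .
\end{equation}

\subsection{Fourier Paraproducts}
For tempered distributions $f$ and $g$, put
\[
\Sg(f)=\Big(\sum_{j\in\Z}|P_jf\,\Delta_jg|^2\Big)^{1/2}.
\]
By Fatou's lemma, a bound for $\Sg$ on a dense subspace of $H^p$ holds on all of $H^p$. Again the upper bounds are known.

\begin{theorem*}[B]
We have $\|\Sg\|_{H^p\to L^q}\lesssim\|g\|_{\dot H^r}$, $\|\Sg\|_{H^p\to L^p}\lesssim\|g\|_{\dot{BMO}}$ and, for $\alpha>0$, $\|\Sg\|_{H^p\to L^{p^*}}\lesssim\|g\|_{\ddot\Lambda^\alpha}$.
\end{theorem*}

\begin{proof}
Repeat the proof of Theorem (A) with $P_jf$, $|\Delta_jg|^2$ and $M^*f$ in place of $\avr fQ$, $g_Q\chi_Q$ and $M_df$. The inputs are \eqref{LP}, the bound
$|P_jf(x)|\le\inf_{|y-x|\le2^{-j}}M^*f(y)\lesssim2^{jn/p}\|f\|_{H^p}$,
and Carleson's inequality \cite[II.2 and IV.4]{Stein} in the form
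\[
\sum_j\int|P_jf|^p|\Delta_jg|^2\lesssim\|g\|_{\dot{BMO}}^2\int(M^*f)^p .
\]
This covers everything except $BMO$ with $p>2$. That case follows from $p=2$ by Calder\'on--Zygmund theory. The $\ell^2$-valued kernel $(\Delta_jg(x)\varphi_{2^{-j}}(x-y))_j$ is standard, because $\|\Delta_jg\|_\infty+2^{-j}\|\nabla\Delta_jg\|_\infty\lesssim\|g\|_{\dot{BMO}}$.
\end{proof}

\section{The operator norm of dyadic paraproducts}

The dyadic result is the following.

\begin{theorem}[{\cite[Theorem 3.1]{S1}}]\label{dyadic}
Every dyadic distribution $g$ satisfies
\begin{align}
\|\pi_g\|_{H^p_d\to\dot H^q_d}&\simeq\|g\|_{\dot H^r_d},&&\tfrac1q=\tfrac1p+\tfrac1r,\quad0<p,q,r<\infty,\tag{i}\\
\|\pi_g\|_{H^p_d\to\dot H^{p^*}_d}&\simeq\|g\|_{\dot\Lambda^\alpha_d},&&\tfrac1{p^*}=\tfrac1p-\tfrac\alpha n,\quad0\le\alpha p<n,\quad 0<p<\infty.\tag{ii}
\end{align}
\end{theorem}

Both parts come from the next statement, which is \cite[Theorem 3.2]{S1} with an explicit constant.

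\begin{theorem}\label{general}
Let $0<s<\infty$, and let $g_Q\ge0$ for $Q\in\D$. If
\[
\Big\|\sum_{Q\in\D}|\avr fQ|^sg_Q\chi_Q\Big\|_q\le A\|f\|_{H^{sp}_d}^s
\]
for every finite linear combination $f$ of Haar functions, then $\big\|\sum_Qg_Q\chi_Q\big\|_r\le2^{n/p}\,\frac rq\,A$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{dyadic}]
By Theorem (A), only the lower bounds remain. For (i), apply Theorem \ref{general} with $s=2$ and the exponents $p/2,q/2,r/2$.

For (ii), let $A=\|\pi_g\|_{H^p_d\to\dot H^{p^*}_d}$. Given $R\in\D$, let $g^R$ be the part of the series of $g$ with $Q\subseteq R$, so that $S_d(\pi_{g^R}f)\le\chi_RS_d(\pi_gf)$. Take $r=2$, which means $\frac1q-\frac1{p^*}=\frac12+\frac\alpha n$. By (i) and H\"older's inequality,
\[
\Big(\sum_{Q\subseteq R}g_Q|Q|\Big)^{1/2}=\|g^R\|_{\dot H^2_d}\lesssim\|\pi_{g^R}\|_{H^p_d\to\dot H^q_d}\le A|R|^{\frac12+\frac\alpha n}.
\]
Now use \eqref{JN}.
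\end{proof}

To prove Theorem \ref{general}, we construct a function with prescribed lower bounds for its averages.

\begin{lemma}\label{perp}
Let $b_Q\ge0$, $Q\in\D$, with only finitely many nonzero. There is a finite linear combination $f$ of Haar functions such that $|\avr fQ|\ge b_Q$ for all $Q\in\D$, and
\[
\|f\|_{H^p_d}^p\le2^n\int\max_Qb_Q^p\chi_Q,\qquad0<p<\infty .
\]
\end{lemma}

\begin{proof}
Let $F_j=\max\{b_Q\chi_{\hat Q}:l(Q)\ge2^{-j}\}$. This sequence is nondecreasing, vanishes for very negative $j$, and is eventually stationary. Each $F_j$ is constant on dyadic cubes of side $2^{1-j}$. Starting from $f_j=0$ for very negative $j$, define
\[
f_j=f_{j-1}+i\,(-1)^{\lfloor2^jx_1\rfloor}\,\frac{f_{j-1}}{|f_{j-1}|}\,\sqrt{F_j^2-F_{j-1}^2},
\]
where $0/|0|$ means $1$. By induction, on each dyadic cube of side $2^{1-j}$ the increment is a multiple of a Haar function of that cube. It is perpendicular to $f_{j-1}$ in $\mathbb C$, so $|f_j|=F_j$ by Pythagoras' theorem.

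Let $f$ be the eventual value of $f_j$. If $l(Q)=2^{-j}$, then $\avr fQ$ is the value of $f_j$ on $Q$. Hence $|\avr fQ|\ge b_Q$ and $M_df=\max_Qb_Q\chi_{\hat Q}$. For $\lambda>0$, the set $\{M_df>\lambda\}$ is therefore the union of the parents of the maximal cubes with $b_Q>\lambda$. Its measure is at most $2^n|\{\max_Qb_Q\chi_Q>\lambda\}|$, and we integrate in $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By monotone convergence we may assume that only finitely many $g_Q$ are nonzero. Put $G=\sum_Qg_Q\chi_Q$ and $G_Q=\sum_{R\supseteq Q}g_R$, so that $G_Q\le G$ on $Q$. Take $f$ from Lemma \ref{perp}, with $b_Q=G_Q^{r/(sp)}$ if $g_Q\neq0$ and $b_Q=0$ otherwise. Then $\|f\|_{H^{sp}_d}^{sp}\le2^n\|G\|_r^r$. Lemma \ref{chain} with $\gamma=\frac rq=1+\frac rp$ gives, at every point,
\[
G^{r/q}\le\frac rq\sum_QG_Q^{r/p}g_Q\chi_Q\le\frac rq\sum_Q|\avr fQ|^sg_Q\chi_Q .
\]
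Taking $L^q$ norms, we get $\|G\|_r^{1+r/p}\le\frac rq\,A\,2^{n/p}\|G\|_r^{r/p}$. Since $\|G\|_r<\infty$, the theorem follows.
\end{proof}

If the hypothesis is known only for real $f$, apply it to $\operatorname{Re}f$ and $\operatorname{Im}f$. Only the constant changes.

\section{Fourier paraproducts}

We now prove the corresponding result for $\Sg$.

\begin{theorem}[{\cite[Theorem 4.1]{S1}}]\label{fourier}
Let $\psi$ and $\varphi$ satisfy \eqref{psi} and \eqref{phi}, and let $0<p<\infty$. Every tempered distribution $g$ satisfies
\begin{align}
\|\Sg\|_{H^p\to L^{p^*}}&\simeq\|g\|_{\ddot\Lambda^\alpha},&&\tfrac1{p^*}=\tfrac1p-\tfrac\alpha n,\quad0<\alpha p<n,\tag{I}\\
\|\Sg\|_{H^p\to L^p}&\simeq\|g\|_{\dot{BMO}},\tag{II}\\
\|\Sg\|_{H^p\to L^q}&\simeq\|g\|_{\dot H^r},&&\tfrac1q=\tfrac1p+\tfrac1r,\quad0<q,r<\infty.\tag{III}
\end{align}
\end{theorem}

In view of Theorem (B), we need the three lower bounds. To treat them together, fix $0<s<\infty$ and suppose that
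\[
A=\|\Sg\|_{H^p\to L^s}<\infty .
\]

\subsection{Test Functions}
Call a positive function $v$ \emph{$L$-moderate at scale $k$} if
\[
v(y)\le(1+2^k|x-y|)^Lv(x),\qquad x,y\in\rn .
\]
Constants below may depend on $L$. Let $\Omega_k=\{\frac23c2^k<|\xi|<c2^k\}$, with $c$ as in \eqref{phi}.

\begin{lemma}\label{test}
\textup{(a)} If $v_k$ is $L$-moderate at scale $k$, there is a function $f_k$ with spectrum in $\Omega_k$ such that $|f_k|\simeq v_k$ everywhere.

\textup{(b)} For finitely many functions $f_k\in L^p$ with spectra in $\Omega_k$,
\[
\Big\|\sum_kf_k\Big\|_{H^p}\lesssim\Big\|\Big(\sum_k|f_k|^2\Big)^{1/2}\Big\|_p .
\]
\end{lemma}

\begin{proof}
(a) Fix a nonzero Schwartz function $\kappa\ge0$ with spectrum in $\{|\xi|<c/6\}$, for instance the squared modulus of one with small spectrum. Fix $\xi_0$ with $|\xi_0|=5c/6$. The function
\[
f_k(x)=e^{2\pi i2^k\xi_0\cdot x}\int\kappa(z)\,v_k(x-2^{-k}z)\,dz
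\]
has spectrum in $\Omega_k$. The ratio $v_k(x-2^{-k}z)/v_k(x)$ lies between $(1+|z|)^{-L}$ and $(1+|z|)^L$, so $|f_k|\simeq v_k$.

(b) Let $\hat\theta(\xi)=\omega(\xi)-\omega(2\xi)$, where $\omega$ is smooth, equals $1$ for $|\xi|\le c$, and vanishes for $|\xi|\ge4c/3$. Then $\theta$ satisfies \eqref{psi} with other radii, and $\hat\theta(2^{-j}\xi)=\delta_{jk}$ on $\Omega_k$. So $f=\sum_kf_k$ has $S_\theta(f)=(\sum_k|f_k|^2)^{1/2}$. By \eqref{LP}, the desired bound holds for $f-P$, where $P$ is some polynomial. Both $f$ and $|f-P|\le\sup_t|\varphi_t*(f-P)|$ belong to $L^p$, so $P=0$.
\end{proof}

The next lemma is the only place where the boundedness of $\Sg$ is used.

\begin{lemma}\label{weighted}
For finitely many functions $v_k\in L^p$, with $v_k$ $L$-moderate at scale $k$,
\begin{equation}\label{key}
\Big\|\Big(\sum_{j\in\Z}|\Delta_jg|^2\sum_{k\le j}v_k^2\Big)^{1/2}\Big\|_s\lesssim A\,\Big\|\Big(\sum_kv_k^2\Big)^{1/2}\Big\|_p .
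\end{equation}
\end{lemma}

\begin{proof}
Take $f_k$ from Lemma \ref{test}(a). For $j\ge k$ we have $P_jf_k=f_k$, and so $v_k^2\sum_{j\ge k}|\Delta_jg|^2\lesssim\Sg(f_k)^2$. For almost every $x$, the vectors $z_k=(P_jf_k(x)\Delta_jg(x))_j$ lie in $\ell^2$, and \eqref{khintchine} gives
\[
\Big(\sum_kv_k^2\sum_{j\ge k}|\Delta_jg|^2\Big)^{s/2}\lesssim\mathbb E\,\Big[\Sg\Big(\sum_k\epsilon_kf_k\Big)^s\Big].
\]
Integrate, and use the definition of $A$ and Lemma \ref{test}(b).
\end{proof}

\subsection{The Lower Bounds}
Fix a Schwartz function $w$ with spectrum in $\{|\xi|\le a/2\}$ and with $|w|\ge1$ on $[-\frac12,\frac12]^n$. A wide dilate of any Schwartz function with compact spectrum and value $2$ at the origin will do. For a cube $Q$ of side $2^{-m}$, $m\in\Z$, not necessarily dyadic, let $w_Q(x)=w(2^m(x-x_Q))$. Then $|w_Q|\ge\chi_Q$. For $j\ge m$, the product $w_Q\Delta_jg$ is a Schwartz function with spectrum in
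\begin{equation}\label{annulus}
\{a2^{j-1}\le|\xi|\le b2^{j+1}\}.
\end{equation}

\begin{proposition}\label{local}
Let $0<r<\infty$ and $\delta=\frac1p+\frac1r-\frac1s\ge0$. For every cube $Q$ of side $2^{-m}$,
\[
\Big\|\Big(\sum_{j\ge m}|w_Q\Delta_jg|^2\Big)^{1/2}\Big\|_r\lesssim A|Q|^\delta .
\]
\end{proposition}

\begin{proof}
Write $u_j=w_Q\Delta_jg$. By monotone convergence, we may restrict all indices to a finite nonempty set of $j\ge m$ for which $u_j\not\equiv0$. Fix $N>n/\min(r,2)$ and put
\[
G_j=\Big(\sum_{k\le j}|u_k|^2\Big)^{1/2},\qquad U_j=\Big(\sum_{k\le j}(\M_ku_k)^2\Big)^{1/2}.
\]
Let $G$ and $U$ be the corresponding full sums. Then $G_j\le U_j$, and Theorem \ref{peetre} gives $\|U\|_r\lesssim\|G\|_r<\infty$. With $\beta=r/p$, we test \eqref{key} on
\[
v_k=U_k^{\beta-1}\,\M_ku_k .
\]
Since $1+2^k|x-z|\le(1+2^k|x-y|)(1+2^k|y-z|)$, the function $\M_ku_k$ is $N$-moderate at scale $k$, hence at every scale $j\ge k$. So $U_k$ is $N$-moderate at scale $k$, and by symmetry in $x$ and $y$ so is $1/U_k$. Thus $v_k$ is $L$-moderate at scale $k$, with $L=N+N|\beta-1|$.

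Lemma \ref{chain}, first with $\gamma=\beta$ and then with $\gamma=\beta+1$, gives pointwise
\[
\sum_{k\le j}v_k^2\simeq U_j^{2\beta},\qquad
G^{2\beta+2}\lesssim\sum_j|u_j|^2G_j^{2\beta}\lesssim|w_Q|^2\sum_j|\Delta_jg|^2\sum_{k\le j}v_k^2 .
\]
In particular $(\sum_kv_k^2)^{1/2}\simeq U^\beta\in L^p$. Now $(\beta+1)q=r$ and $\frac1q=\delta+\frac1s$. By H\"older's inequality and \eqref{key}, with $1/\delta=\infty$ if $\delta=0$,
\[
\|G\|_r^{\beta+1}=\|G^{\beta+1}\|_q\lesssim\|w_Q\|_{1/\delta}\,A\,\|U^\beta\|_p\lesssim A|Q|^\delta\|G\|_r^\beta .
\]
Divide by $\|G\|_r^\beta$.
\end{proof}

\begin{proof}[Proofs of \textup{(I)} and \textup{(II)}]
Let $s=p^*$, where $\alpha=0$ in case (II). Proposition \ref{local} with $r=2$ reads
\begin{equation}\label{carleson}
\sum_{j\ge m}\|w_Q\Delta_jg\|_2^2\lesssim A^2\,2^{-2m\alpha}|Q|,\qquad l(Q)=2^{-m}.
\end{equation}
By Bernstein's inequality, $|\Delta_mg(x_Q)|\lesssim2^{mn/2}\|w_Q\Delta_mg\|_2\lesssim A2^{-m\alpha}$. As $x_Q$ and $m$ are arbitrary, \eqref{LP} gives (I).

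Now let $\alpha=0$. We have just seen that $\|\Delta_jg\|_\infty\lesssim A$, so $\|\nabla\Delta_jg\|_\infty\lesssim2^jA$. Given $Q$ of side $2^{-m}$, split $g^{(M)}=\sum_{|j|\le M}\Delta_jg$ at $j=m$. For $j<m$ use the mean value theorem. For $j\ge m$ use $|w_Q|\ge\chi_Q$, Plancherel's theorem and the bounded overlap of the annuli \eqref{annulus}. With \eqref{carleson}, this gives
\[
\osc_2(g^{(M)},Q)\lesssim\sum_{j<m}2^{j-m}A+\Big(\frac1{|Q|}\sum_{j\ge m}\|w_Q\Delta_jg\|_2^2\Big)^{1/2}\lesssim A .
\]
Every cube lies in such a $Q$ of comparable size, so $\|g^{(M)}\|_{BMO}\lesssim A$. Let $\tilde g$ be a weak$^*$ limit point of this sequence in $BMO=(H^1)^*$. Since $\psi_{2^{-j}}(x-\cdot)\in H^1$ and $\Delta_jg^{(M)}=\Delta_jg$ for large $M$, we have $\Delta_j\tilde g=\Delta_jg$ for all $j$. Hence $g-\tilde g$ is a polynomial, which proves (II).
\end{proof}

\begin{proof}[Proof of \textup{(III)}]
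Here $s=q$ and $\delta=0$. Apply Proposition \ref{local} to cubes centered at the origin and let $m\to-\infty$. Since $|w_Q|\ge\chi_Q$, monotone convergence gives $\|S(g)\|_r\lesssim A$. By \eqref{LP}, this finishes the proof of Theorem \ref{fourier}.
\end{proof}

\subsection{A Complement: the Linear Operator}
Suppose that $f$ has compact spectrum not containing the origin. Then $P_jf=0$ for very negative $j$ and $P_jf=f$ for large $j$, so $\Pg(f)=\sum_jP_jf\,\Delta_jg$ converges as a tempered distribution. We define the norm of $\Pg$ by testing on such $f\in H^p$. Its finiteness is formally weaker than the boundedness of $\Sg$ assumed in \cite{S1}, because neighboring terms may cancel. Nevertheless it still implies \eqref{key}.

\begin{theorem}\label{linear}
For $0<p,s<\infty$ we have $\|\Pg\|_{H^p\to\dot H^s}\simeq\|\Sg\|_{H^p\to L^s}$. Thus Theorem \ref{fourier} holds for $\Pg$, with Hardy spaces modulo polynomials as targets.
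\end{theorem}

\begin{proof}
Take $N>n/\min(s,2)$. The spectrum of $P_jf\Delta_jg$ lies in $\{(a-a')2^j\le|\xi|\le(b+a')2^j\}$. Hence $|\Delta_l\Pg f|\lesssim\sum_{|j-l|\le C}\M_j(P_jf\Delta_jg)$, and Theorem \ref{peetre} gives $\|\Pg f\|_{\dot H^s}\lesssim\|\Sg f\|_s$.

For the converse, let now $A=\|\Pg\|_{H^p\to\dot H^s}<\infty$. It suffices to prove \eqref{key}, since the previous subsection then bounds the appropriate norm of $g$ by $A$, and Theorem (B) applies. Use Lemma \ref{test} with $c'=2^{-d}c$ in place of $c$, where the integer $d\ge0$ satisfies $2^{-d}(c+b)<\frac14\min(a,1)$. Let $f_k$ be the resulting functions and put $f_{k,\nu}=f_k(\cdot+2^{-k}\nu)$ for $\nu\in\Z^n$. Then $|f_{k,\nu}|\lesssim(1+|\nu|)^Lv_k$, and $P_jf_{k,\nu}=f_{k,\nu}$ for $j\ge k-d$. Consequently
\begin{equation}\label{low}
f_{k,\nu}\,g-\Pg f_{k,\nu}=f_{k,\nu}\Big(g-\sum_{j\ge k-d}\Delta_jg\Big)-\sum_{j<k-d}P_jf_{k,\nu}\,\Delta_jg
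\end{equation}
has spectrum in $\{|\xi|\le a2^{k-2}\}$.

Choose a Schwartz function $\eta$ with $\hat\eta=1$ for $|\xi|\le c'$ and $\hat\eta=0$ for $|\xi|\ge2c'$. As $3c'<1$, Poisson summation gives the sampling formula
\[
f_k(x)=\sum_{\nu\in\Z^n}f_{k,\nu}(y)\,\eta(2^k(x-y)-\nu),\qquad x,y\in\rn .
\]
Let $j\ge k$. After multiplication by $\psi_{2^{-j}}(x-y)$, the series converges in the Schwartz topology in $y$. Pairing it with $g$ gives
\[
f_k\,\Delta_jg=\sum_\nu K_{j,k,\nu}*(f_{k,\nu}\,g),\qquad K_{j,k,\nu}(z)=\psi_{2^{-j}}(z)\,\eta(2^kz-\nu).
\]
The spectrum of $K_{j,k,\nu}$ lies in \eqref{annulus}, which misses that of \eqref{low}. So we may replace $f_{k,\nu}\,g$ here by $\sum_{|l-j|\le C}\Delta_l\Pg f_{k,\nu}$. Moreover $1+|\nu|\le(1+|2^kz-\nu|)(1+2^j|z|)$, so for every $M$
\[
|K_{j,k,\nu}(z)|\lesssim_M(1+|\nu|)^{-M}\,2^{jn}(1+2^j|z|)^{-M}.
\]
For $M>N+n$, these two facts and Minkowski's inequality yield
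\[
\Big(\sum_k\sum_{j\ge k}|f_k\Delta_jg|^2\Big)^{1/2}\lesssim\sum_\nu\frac{W_\nu}{(1+|\nu|)^{M}},\qquad W_\nu=\Big(\sum_{k,l}(\M_l\Delta_l\Pg f_{k,\nu})^2\Big)^{1/2}.
\]
By Theorem \ref{peetre}, \eqref{khintchine}, \eqref{LP} and Lemma \ref{test}(b),
\[
\|W_\nu\|_s^s\lesssim\mathbb E\,\Big\|\Pg\Big(\sum_k\epsilon_kf_{k,\nu}\Big)\Big\|_{\dot H^s}^s\lesssim A^s(1+|\nu|)^{Ls}\Big\|\Big(\sum_kv_k^2\Big)^{1/2}\Big\|_p^s .
\]
Take also $M>L+n/\min(s,1)$, and sum over $\nu$ using the subadditivity of $\|\cdot\|_s^{\min(s,1)}$. Since $|f_k|\simeq v_k$, this proves \eqref{key}.
\end{proof}

\end{document}
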